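# Exact classification of exophobic Pati–Salam heterotic vacua with an odd number of generations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $2^{51}$ Pati–Salam vacua of the free fermionic $Z_2\times Z_2$ heterotic string have so far been explored by computer scans. We classify analytically all those with an odd number of generations and no massless fractionally charged states. They have one, three or five generations, always contain a Higgs bidoublet, and never have one generation in each twisted plane. We count the three-generation vacua exactly. Those with a Pati–Salam breaking Higgs pair number $2\,310\,537\,216$, enhanced gauge groups included. Exactly $539\,492\,352$ have a single such pair, no other vector-like family and no gauge enhancement.

## 1 Introduction

Four-dimensional string vacua are too numerous to inspect individually, and much of what is known about them is statistical. A well studied example is the heterotic class generated in the Free Fermionic Formulation [1] by

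$$
\begin{aligned}
1&=\{\psi^\mu,\chi^{1..6},y^{1..6},\omega^{1..6}\,|\,\bar y^{1..6},\bar\omega^{1..6},\bar\eta^{1,2,3},\bar\psi^{1..5},\bar\phi^{1..8}\},\\
S&=\{\psi^\mu,\chi^{1..6}\},\qquad e_i=\{y^i,\omega^i|\bar y^i,\bar\omega^i\},\quad i=1,\dots,6,\\
b_1&=\{\chi^{34},\chi^{56},y^{34},y^{56}|\bar y^{34},\bar y^{56},\bar\eta^1,\bar\psi^{1..5}\},\\
b_2&=\{\chi^{12},\chi^{56},y^{12},y^{56}|\bar y^{12},\bar y^{56},\bar\eta^2,\bar\psi^{1..5}\},\\
z_1&=\{\bar\phi^{1..4}\},\qquad z_2=\{\bar\phi^{5..8}\},\qquad \alpha=\{\bar\psi^{45},\bar\phi^{12}\},
\end{aligned}
$$

together with generalized GSO (GGSO) phases $c[u,v]=(-1)^{(u|v)}$. The first twelve vectors give $SO(10)$ models, whose spectra were expressed through binary linear systems in [2]. The vector $\alpha$ breaks $SO(10)$ to the Pati–Salam (PS) group $SU(4)\times SU(2)_L\times SU(2)_R$.

Fractional charges must occur in the full string spectrum [3]. A sample of $5\times10^9$ models showed, however, that about one in a million has three generations, the necessary Higgs fields and no *massless* fractional charges [4,5]. Vacua without such massless states are called exophobic. A sample of $10^{11}$ models confirmed this [6] and contained no exophobic vacuum with an odd generation number above five (see also [7]). The subclass with a top Yukawa coupling was scanned exhaustively in [8]. Genetic algorithms [9] and satisfiability solvers [10] have since been applied to such searches, and the scans have been extended to asymmetric orbifolds [11].

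Here we start from the linear systems of [2,6] and solve them for all exophobic vacua with an odd number of generations.

## 2 The exophobic Pati–Salam "landscape"

Supersymmetry is imposed by $c[S,v]=-1$ for every basis vector, which leaves 66 phases. We give arbitrary fixed values to the fifteen phases

$$(e_i|e_i),\ (z_a|z_a),\ (b_a|b_a),\ (b_1|b_2),\ (b_1|e_3),\ (b_1|e_4),\ (b_2|e_1),\ (b_2|e_2),\qquad a=1,2.$$

A *vacuum* is a choice of the other 51. Our results do not depend on the fixed values.

Among the twisted chiral multiplets, call $(\mathbf4,\mathbf2,\mathbf1)$ and its conjugate *left*, and $(\bar{\mathbf4},\mathbf1,\mathbf2)$ and its conjugate *right*. Let $n_L,n_R$ be their net numbers. There are $n_g$ generations if $n_L=n_R=n_g$. For $n_g=3$, let $k_L,k_R$ count the vector-like left and right pairs. Breaking the PS group requires $k_R\ge1$. Let $n_h$ and $n_6$ count the twisted bidoublets and sextets.

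**Theorem 1.** *An exophobic vacuum with odd $n_g$ has the following properties.*

1. *$|n_g|\in\{1,3,5\}$, and each value occurs.*
2. *Exactly one twisted plane contains an odd number of left multiplets.*
3. *$n_h$ and $n_6$ are odd. In particular, a Higgs bidoublet is present.*

**Theorem 2.** *Table 1 lists all exophobic vacua with $n_g=+3$. Of the minimal ones, with $(k_L,k_R)=(0,1)$, exactly $686\cdot3\cdot2^{18}=539\,492\,352$ have no gauge enhancement.*

| $(k_L,k_R)$ | number of vacua, in units of $3\cdot2^{18}$ | fraction of $2^{51}$ |
|---|---|---|
| $(0,0)$ | 9322 | $3.26\times10^{-6}$ |
| $(0,1)$, $(1,0)$ | 832 each | $2.91\times10^{-7}$ each |
| $(1,1)$ | 1921 | $6.71\times10^{-7}$ |
| $(1,2)$, $(2,1)$ | 80 each | $2.79\times10^{-8}$ each |
| $(2,2)$ | 25 | $8.73\times10^{-9}$ |
| all with $k_R\ge1$ | 2938 | $1.03\times10^{-6}$ |

**Table 1.** Exophobic three-generation vacua, enhanced gauge groups included. The numbers for $n_g=-3$ are the same.

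The last row corresponds to the estimate $1\times10^{-6}$ of [4]. That estimate excludes enhancements, a cut we carry out exactly only for the minimal vacua. Sampled frequencies also depend on whether $n_g=-3$ is counted, so we compare only orders of magnitude. Even generation numbers are not treated.

## 3 Projections and chiralities

All linear algebra is over $\mathbb F_2$, and $I,J,K$ denotes a permutation of $1,2,3$. Put

$$E_I=\langle e_{2I-1},e_{2I}\rangle,\quad E=\bigoplus_IE_I,\quad \hat E=E\oplus\langle z_2\rangle,\quad \hat E_I=E_I\oplus\langle z_2\rangle,$$

$$\epsilon_I=e_{2I-1}+e_{2I},\quad \epsilon=\sum_I\epsilon_I,\quad x=1+S+\epsilon+z_1+z_2,\quad b_3=b_1+b_2+x .$$

The $E_I$ component of $p\in E$ is $p^I$. Modular invariance requires [1]

$$c[u,v]=e^{i\pi u\cdot v/2}c[v,u],\quad c[u,u]=-e^{i\pi u\cdot u/4}c[u,1],\quad c[u,v+v']=\delta_u\,c[u,v]\,c[u,v'],$$

where $\delta_u=-1$ if $\psi^\mu\in u$ and $\delta_u=1$ otherwise. For vectors without $\psi^\mu$, the pairing $(u|v)$ is thus linear in $v$, and symmetric when one entry lies in $\hat E$.

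We collect the phases into the following objects:

- on $E$: $B(e,e')=\sum_{I\ne J}(e^I|e'^J)$, $w=(z_2|\cdot)$, and the functional $\Omega$ with $\Omega(e_{2I-1})=\Omega(e_{2I})=(e_{2I-1}|e_{2I})$;
- on $\hat E$: $W=(z_1|\cdot)$, $U=(\alpha|\cdot)$ and $A=(x|\cdot)$;
- on $\hat E_I\oplus\langle z_1\rangle$: $\mu_I=(b_I|\cdot)$.

The rule for $c[u,u]$ gives $(e|e)=(e|x+\epsilon+z_1+z_2)$ for $e\in E$, and a similar relation for $z_a$. Explicitly,

$$(A+W)|_E=\Omega+w+B(\epsilon,\cdot),\quad (A+W)(z_2)=1+w(\epsilon),\quad (x|z_1)=1+W(\epsilon)+W(z_2).\tag{1}$$

For a uniformly random vacuum, $B,w,\Omega,W,U,\mu_I$ and the three phases $(b_I|\alpha)$ are uniform and independent, subject only to $\sum_I\mu_I(z_a)=(x|z_a)$.

### Projections

The PS-charged twisted states lie in the sectors $S+\xi$, where $\xi=b_I+p+g$ and $p\in E_J\oplus E_K$. They survive if $(\xi|\hat E_I)=0$ and the following further conditions hold [6].

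| $g$ | states | further conditions |
|---|---|---|
| $0$ | one left or right multiplet | $(\xi\vert z_1)=0$; $(\xi\vert\alpha)$ selects left or right |
| $x$ | one sextet or bidoublet | $(\xi\vert z_1)=0$; $(\xi\vert\alpha)=0$ or $1$, respectively |
| $\alpha$ | exotic fourplets | $(\xi\vert\alpha+z_1)=0$ |
| $\alpha+z_1$ | exotic fourplets | $(\xi\vert\alpha)=0$ |
| $\alpha+x$, $\alpha+x+z_1$ | exotic doublets | none |

We take exophobic to mean that the exotic sectors are empty. Section 6 shows that, for odd $n_g$, no other massless fractional charges occur.

The condition $(\xi|\hat E_I)=0$ is a $3\times4$ system for $p$. Its right and left kernels are

$$K_I=\{k\in E_J\oplus E_K:(k|\hat E_I)=0\},\qquad R_I=\{u\in\hat E_I:(u|E_J\oplus E_K)=0\},$$

so $\dim K_I=\dim R_I+1$. The system is solvable exactly when $\mu_I+(g|\cdot)$ vanishes on $R_I$. Let $\mathcal F_I$ be the set of surviving $p$ for $g=0$. If it is nonempty, we call the plane *populated*, and $\mathcal F_I$ is a coset of $K_I\cap\ker W$.

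Equip $H_I=E_I\oplus E_I^*$ with the quadratic form $Q(f,\psi)=\psi(f)$ and its polar form $\langle\,,\rangle$. Write $D_h(a)=Q(h+a)+Q(h)$. For $y=e+\lambda z_2\in\hat E$ define

$$h_I(y)=\big(e^I,\,(B(e,\cdot)+\lambda w)|_{E_I}\big),\qquad \nu(y)=(\lambda,w(e))\in\mathbb F_2^2 .$$

Then $R_I=\{h_J=h_K=0\}$ and $K_I=\{h_I=0,\ \nu=0\}$. Since $B$ is alternating,

$$\sum_IQ(h_I(y))=\lambda w(e),\qquad \sum_I\langle h_I(y),h_I(y')\rangle=\langle\nu(y),\nu(y')\rangle,\tag{2}$$

with the symplectic form of $\mathbb F_2^2$ on the right. Hence, for $u\in R_J$ and $u'\in R_K$, the vectors $\nu(u),\nu(u')$ are equal or one of them vanishes. If they are equal, then $u+u'\in K_I$.

For $u\in R_I$ we write $\bar u=h_I(u)$. We set $[\nu]=1$ for $\nu\neq0$ and $[0]=0$.

### Chiralities

Let $\hat p=b_I+p$. The vector $S+b_J+\epsilon_K+p^K$ overlaps $S+\hat p$ only in $\psi^\mu$ and $\bar\psi^{1..5}$. As in [2], its projection distinguishes $\mathbf{16}$ from $\overline{\mathbf{16}}$. Up to a constant common to all planes, the chirality is

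$$X_I(p)=(\hat p\,|\,b_J+\epsilon_K+p^K).$$

Changing $(b_1|e_5)$ and $(b_2|e_5)$ together reverses every $X_I$ and leaves the objects above unchanged. The two signs of $n_g$ are therefore equally frequent.

Let $q\in E_I\oplus E_K$, $\hat q=b_J+q$ and $\Delta=p^K+q^K+\epsilon_K$. Then $b_J+\epsilon_K+p^K=\hat q+q^I+\Delta$, and $(\hat p|\hat q)=(\hat q|\hat p)$. Therefore

$$X_I(p)+X_J(q)+(\hat p|q^I)+(\hat q|p^J)=(\Delta|\hat p+\hat q)=Q(h),\tag{3}$$

$$h=\big(\Delta,\ \mu_K+W+w+B(p^J+q^I+\epsilon,\cdot)\big)\in H_K .$$

The last equality in (3) uses $\hat p+\hat q=b_K+x+p^J+q^I+\Delta+\epsilon_K$ and the relation for $(\Delta|\Delta)$. For surviving $p,q$, the relative chirality is thus $Q(h)$.

For $u=f+\lambda z_2\in R_K$ we have $\bar u=(f,\lambda w)$, and

$$D_h(\bar u)=\mu_K(f)+W(f)+w(f)+\lambda\, w(f+p+q+\epsilon).$$

Using (1) and $\sum_I\mu_I(z_2)=A(z_2)$, this becomes

$$D_h(\bar u)=\mu_K(u)+W(u)+[\nu(u)]+\lambda(\hat p|z_2)+\lambda(\hat q|z_2).\tag{4}$$

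Now take $u\in R_J$ and $u'\in R_K$, possibly zero, with equal $\nu$ and $W(u)=W(u')=0$. Translate $p\in\mathcal F_I$ by $u+u'$ in (3), with $q$ arbitrary. This shifts $h$ by $\bar u'$, and shifts $(\hat q|p^J)$ by $\mu_J(u)+\lambda(\hat q|z_2)$. By (4),

$$X_I(p+u+u')+X_I(p)=\mu_J(u)+\mu_K(u')+[\nu(u)].\tag{5}$$

## 4 The structure of vacua with odd $n_g$

### Shields

The four exotic systems of plane $I$ are governed by the functionals

$$\varphi=\mu_I+U,\qquad \varphi+W,\qquad \varphi+A,\qquad \varphi+A+W$$

on $R_I$. Call $u\in R_I$ a *shield* if all four equal 1 on it, that is,

$$A(u)=W(u)=0,\qquad \mu_I(u)+U(u)=1 .$$

A shield removes all exotics from its plane. It is *open* if $\mu_I(u)=0$ and *closed* otherwise. A closed shield also removes the sectors $g=0,x$.

Call $k\in K_I$ an *exchange vector* if $W(k)=0$ and $U(k)=1$. Translation by such a vector exchanges left and right multiplets.

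**Lemma.** *An exophobic vacuum with odd $n_g$ has a shield in every plane.*

*Proof.* The absence of doublets means that $\varphi+A$ and $\varphi+A+W$ are nonzero. So each $R_I$ contains a vector $v_I$ on which both equal 1, and $\dim K_I\ge2$.

If $K_I$ has an exchange vector, the further fourplet conditions can always be met. Then $\varphi$ and $\varphi+W$ must be nonzero too. Four nonzero functionals with sum zero satisfy no relation of odd length, so they equal 1 on a common vector. Thus a plane with an exchange vector has a shield.

Some plane, say plane 1, has an odd number of left multiplets. They form a coset of $K_1\cap\ker W\cap\ker U$. Hence $(W,U):K_1\to\mathbb F_2^2$ is bijective, and $R_1=\langle u_1\rangle$ with $u_1$ an open shield. Also $w\ne0$, since otherwise $u_1=z_2$ and (1) gives $(A+W)(u_1)=1$.

Suppose plane 2 has no shield, and hence no exchange vector. Then $\nu(u_1)\ne0$, since otherwise $u_1$ would be one. Also $\nu(v_3)\ne0$, since otherwise $v_3\in K_1\cap K_2$ would be one. So $u_1+v_3\in K_2$, which forces $U(v_3)=1$.

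As $v_2$ is not a shield, $\mu_2(v_2)=U(v_2)$. There are two possibilities.

- If $\nu(v_2)=0$, then $v_2\in K_1$ and so $U(v_2)=1$. Put $k_1=k_3=v_2$.
- If $\nu(v_2)\ne0$, put $k_1=v_2+v_3$ and $k_3=u_1+v_2$. Here $k_1\ne0$ because $w\neq0$. So $U(k_1)=1$ and $U(v_2)=0$.

In both cases $k_1$ and $k_3$ are exchange vectors. We may therefore choose $v_3$ to be a shield, and it is open. By (5), $k_1$ and $k_3$ reverse chirality in planes 1 and 3. In plane 2, $u_1+v_3$ reverses chirality while preserving left and right. Hence $n_L=-n_R$, a contradiction. The same argument applies to plane 3. ∎

Fix shields $u_1,u_2,u_3$. Since $w\ne0$, all $\bar u_I$ are nonzero and the $u_I$ are independent. Let $r$ of them have $\nu(u_I)\ne0$, and denote the common nonzero value by $\nu$.

The vectors $\nu(u_2),\nu(u_3)$ cannot both vanish, since $W\neq0$ on $K_1$. So exactly one of $u_2,u_3,u_2+u_3$ lies in $K_1$, and it has $U=1$. After ordering planes 2 and 3, three cases remain.

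| Case | shields | values of $\nu(u_I)$ |
|---|---|---|
| I | $u_1,u_2$ open, $u_3$ closed | $\nu(u_3)=\nu$; the others are $0$ or $\nu$ |
| II | all open | $\nu(u_1)=\nu(u_2)=\nu$, $\nu(u_3)=0$ |
| III | all open | $\nu(u_1)=\nu(u_2)=0$, $\nu(u_3)=\nu$ |

In every case $K_1$ and $K_2$ each contain an exchange vector in the span of the shields, and by (5) it preserves chirality. Plane 3 is empty in case I. In cases II and III it is invariant under $u_1+u_2$, on which $W=U=0$. So plane 3, and hence also plane 2, has an even number of left multiplets. This proves Theorem 1(2).

### The reduced configurations

Define the three-dimensional space $Y$ and its subspaces $Y_I$ by

$$Y=\{y\in\hat E:\langle\nu(y),\nu\rangle=0\}/\langle u_1,u_2,u_3\rangle,\qquad Y_I=\{y\in Y:h_I(y)\in\langle\bar u_I\rangle\}.$$

By (2), $h_I$ maps $Y$ into $\bar u_I^\perp/\langle\bar u_I\rangle$, with kernel $Y_I$. Suppose a plane other than $I$ has a shield with nonzero $\nu$. Adding shields then brings any class of $Y_I$ into $K_I$, so $K_I\to Y_I$ is onto with a one-dimensional kernel. This applies to $I=1,2$ always, and to $I=3$ if $r\ge2$.

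The parity conditions on planes 1 and 2 now read

$$\dim Y_1=1,\qquad W|_{Y_1}\ne0,\qquad W|_{Y_2}=0\ \text{ if }\dim Y_2=1 .\tag{6}$$

Write $u_I=f_I+\lambda_Iz_2$. There are four kinds of shield triple:

- (a) $\nu=(0,1)$;
- (b) $\nu=(1,1)$;
- (c) $\nu=(1,0)$, with all $f_I\ne0$;
- (d) $\nu=(1,0)$, with $u_I=z_2$ for one $I$, which can be chosen in $r$ ways.

When $f_I\ne0$, complete it to a basis $f_I,g_I$ of $E_I$. In kinds (a)–(c), the shields fix all 18 entries of $(B,w)$ except $\beta_{IJ}=B(g_I,g_J)$ and $w_I=w(g_I)$.

In kind (d), $w$ is supported on $E_I$, and (1) requires $w(\epsilon_I)=1$. There are two such $w$, and we let $g_I$ span the kernel in $E_I$. The free entries are then the three $\beta$'s, $B(\epsilon_I,g_J)$ and $B(\epsilon_I,g_K)$.

Each kind thus has 64 *configurations*. The classes in $Y$ are represented by $\sum\xi_Ig_I+\lambda z_2$, subject to

$$\lambda=0\ \text{ in (a), (d)},\qquad \lambda=\sum w_I\xi_I\ \text{ in (b)},\qquad \sum w_I\xi_I=0\ \text{ in (c)}.$$

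The equations of $Y_I$ are $\xi_I=0$ and $\beta_{IJ}\xi_J+\beta_{IK}\xi_K+\lambda w_I=0$.

In kinds (a), (b), (d) these equations depend only on a graph with three vertices and edges $\beta_{IJ}$. In kind (b) one must first replace $g_I$ by $g_I+w_Iz_2$, and $\beta_{IJ}$ by $\beta_{IJ}+w_Iw_J$. Each graph occurs eight times.

Solving the equations gives Table 2, where $y_I$ generates $Y_I$. Every configuration not listed has $w=0$, $\dim Y_1\ge2$ or $Y_1=Y_2$, and is excluded.

| configuration | type | generators | number with $s=0,\ 1$ |
|---|---|---|---|
| graph with at least two edges | G | $y_I=\beta_{IK}g_J+\beta_{IJ}g_K$ | 16, 16 |
| graph with only the edge 13 | B | $y_1=y_3=g_2$ | 4, 4 |
| (c), all $w_I=1$ | G | $y_I=g_J+g_K+(\beta_{IJ}+\beta_{IK})z_2$ | 4, 4 |
| (c), only $w_I=0$, $\beta_{IJ}\ne\beta_{IK}$ | G | $y_I=z_2$, $y_J=g_I+\beta_{IJ}z_2$ | 4, 8 |
| (c), $(w_I)=(1,0,1)$, $\beta_{12}=\beta_{23}$ | B | $y_1=y_3=g_2+\beta_{12}z_2$ | 2, 2 |
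| (c), $(w_I)=(0,1,0)$, $\beta_{13}=1$ | B | $y_1=y_3=z_2$ | 0, 4 |

**Table 2.** Admissible configurations. The fourth row is summed over $I$.

In type G the $Y_I$ are three lines, with $y_1+y_2+y_3=0$. In type B, $Y_1=Y_3$ is a line and $Y=Y_1\oplus Y_2$. These are the GHZ and Bell types of three-qubit stabilizer states [12], though we do not use that theory.

The bit $s$ is needed only for $r=1$. It is defined by $\nu(y_3)=s\nu$ for a representative with $h_3(y_3)=0$, so that $\dim K_3=3-s$. It equals $\sum w_I\xi_I$ in (a) and (b), $\lambda$ in (c), and $B(y_3,\epsilon_3)$ in (d).

Altogether there are $84+32r$ configurations of type G and $24+8r$ of type B. For $r=1$, the splits between $s=0$ and $s=1$ are $56+60$ and $14+18$.

Of the 16 functionals $W$ that vanish on the shields, (6) allows the following.

| type | condition besides $W(y_1)=1$ | number of $W$ | $\lvert\mathcal F_2\rvert$ | probability $\rho$ that plane 2 is populated |
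|---|---|---|---|---|
| G | $W(y_2)=0$ | 4 | 4 | $1/2$ |
| B$_4$ | $W\neq0$ on $Y_2$ | 6 | 4 | $1/2$ |
| B$_8$ | $W=0$ on $Y_2$ | 2 | 8 | $1/4$ |

In $\rho$, one factor $1/2$ arises if $\dim R_2=2$, and one if $W$ vanishes on $K_2$. In all types $W(y_3)=1$. Conversely, all these data define exophobic vacua with odd $n_g$, as the spectrum below shows.

### The spectrum

Let $N_I$ be the net number of left multiplets in plane $I$. Plane 1 has one left and one right multiplet of equal chirality, so $N_1=\pm1$.

In case II, $\mathcal F_3$ is a coset of $\langle u_1+u_2\rangle$. By (5) it holds one vector-like pair, which is left or right with equal probability.

In case III, plane 3 is populated with probability $1/2$, independently of plane 2. The condition is on $\mu_3(z_1)$ if $s=1$, and on $\mu_3|_{R_3}$ if $s=0$. Then $\mathcal F_3$ is a coset of $\langle u_1,u_2\rangle$. It holds two left and two right multiplets of one chirality, so $N_3=\pm2$.

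Relative signs follow from (3). Fix $B,w,\Omega,W,U$, condition on planes $I,J$ being populated, and choose $p\in\mathcal F_I$ and $q\in\mathcal F_J$ at random. Every pair $(p,q)$ survives with probability $2^{-8}$, independently of $\mu_K|_{E_K}$. So $h$ is uniform on $H_K$ before we impose the shield in plane $K$. By (4), imposing it makes

$$h\ \text{ uniform on the hyperplane }\ D_h(\bar u_K)=\mu_K(u_K)+[\nu(u_K)].\tag{7}$$

If the right side is 0, then $Q$ descends to a four-point affine plane, where it takes the values $0,0,0,1$. Indeed, $\sum_{H_K}(-1)^Q=4$, and the complementary hyperplane contributes nothing. This happens for $K=3$ in cases I and II, and for $K=1,2$ in case III.

As $q$ runs over $\mathcal F_2$, the class of $h$ traces a line in types G and B$_4$, and the whole plane in type B$_8$. This is because $Y_2\cap Y_1=Y_2\cap Y_3=0$. For populated planes we obtain:

- **Cases I, II.** In types G and B$_4$, $N_2$ is $0$ or $2N_1$ with equal probability. In type B$_8$, $N_2=2N_1$, and plane 2 also contains one left and one right vector-like pair.
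- **Case III, planes 2 and 3.** The same statements hold with $N_3$ in place of $2N_1$.
- **Case III, planes 1 and 3.** $N_3=2N_1$ with probability $3/4$.
- **Case III, planes 1 and 2.** Here $h\mapsto h+\bar u_3$ reverses $Q$, so $N_2/N_1$ is symmetrically distributed. It equals 2 with probability $c$, where $c=1/4$ in types G and B$_4$, and $c=1/2$ in type B$_8$.

Hence $|n_g|\le1+2+2$. All three odd values appear in Table 3 below, which proves Theorem 1(1).

In plane 1, bijectivity of $(W,U)$ gives exactly one sextet and one bidoublet. In the other planes, either a closed shield removes these states or $(W,U)$ has a nonzero kernel on $K_I$. Their contributions are therefore even, which proves Theorem 1(3).

As a check, consider the minimal vacua, which belong to case II. The three planes contribute $(1,1)$, then $(0,0)$ or $(2,2)$, then $(2,0)$ or $(0,2)$ to $(n_h,n_6)$. The possible totals are $(1,3),(3,1),(3,5),(5,3)$. These are the four classes found by computer in [8].

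## 5 Counting the three-generation vacua

We first count vacua together with a choice of shields. For $u=f+\lambda z_2\in R_I$, equation (1) gives

$$(A+W)(u)=\Omega(f)+w(f)+\lambda\,(1+w(\epsilon_I)).\tag{8}$$

For $f=\epsilon_I$ this equals $[\nu(u)]$. For the other two nonzero $f$ it is a uniform bit. The probability that it vanishes, summed over $f$, is therefore 2 if $\nu(u)=0$ and 1 otherwise. For $u=z_2$ the condition is already part of kind (d).

The remaining factors are $2^{-18}$ for a configuration, $2^{-7}$ for a given $W$, and $2^{-6}$ for the values of $U,\mu_I$ on the shields. There are six orderings of the planes, and half of the vacua have $n_g>0$. A class of vacua thus contributes

$$2^{51}\cdot3\cdot2^{-31}MP=3\cdot2^{18}\cdot4MP .$$

Here $M$ is the number of pairs (configuration, $W$), each weighted by $2^{3-r}$. The factor $P$ is the conditional probability of $|n_g|=3$ with the required $(k_L,k_R)$. We list the values of $4MP$.

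### Cases I and II

Here $P=1/4$ in every type, before the pair in plane 3 is specified as left or right.

In case I, $r$ takes the values $1,2,2,3$. The weighted configuration numbers are 1236 for G and 336 for B. This gives $4\cdot1236+6\cdot336=6960$ for $(0,0)$, and $2\cdot336=672$ for $(1,1)$.

In case II, $r=2$, with 148 and 40 configurations. This gives $4\cdot148+6\cdot40=832$ for each of $(0,1),(1,0)$, and $2\cdot40=80$ for each of $(1,2),(2,1)$.

### Case III

Suppose all three planes are populated. Define the bits $\delta,\kappa$ by

$$N_3=2(-1)^\delta N_1,\qquad \kappa=1\iff N_2=0 .$$

Then $|n_g|=5,3,3,1$ for $(\delta,\kappa)=(0,0),(0,1),(1,0),(1,1)$. We need the joint probabilities $\pi_{\delta\kappa}$.

Choose $p_I\in\mathcal F_I$ at random and put $y=p_1+p_2+p_3+\epsilon+z_2$. The three vectors $h$ of (3) are $\theta_I=h_I(y)+(0,W|_{E_I})$.

By (1), the two constraints on $\sum_I\mu_I(z_a)$ read $\nu(y)=(1,1+W(z_2))$ and $W(y)=1$. All triples obeying them survive with equal probability. By (2), $(\theta_I)$ is then uniform among the solutions of

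$$\sum_ID_{\theta_I}(h_I(y'))=W(y')+[\nu(y')]\quad\text{for all }y'\in\hat E,\qquad \sum_IQ(\theta_I)=0 .\tag{9}$$

No extra solutions arise, because the first system has rank seven when $w\neq0$.

Replace $W$ by $W+\langle\nu(\cdot),\nu\rangle$. This preserves the shields and the type. It shifts $\theta_3$ by $\bar u_3$ in the first system, which reverses $Q(\theta_3)$. Averaging over the two choices therefore removes the last condition in (9). The reduced pair $(\theta_1,\theta_2)$ becomes uniform on a coset of the image of $Y$.

Now $\delta=Q(\theta_2)$. Writing $d_I=D_{\theta_I}(h_I(y_3))$, equation (9) gives $d_1+d_2=1+s$.

- In type G, $d_1=\kappa$ and the reduced $\theta_2$ is uniform. So $(\delta,d_2)$ equals $(0,0),(0,1),(1,1)$ with probabilities $\frac12,\frac14,\frac14$.
- In type B, $d_1=0$. If $s=1$, then $d_2=0$ and so $\delta=0$. If $s=0$, then $\delta$ is uniform and independent of $\kappa$.

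Combining this with the two-plane probabilities of Section 4, the probability of $|n_g|=3$ is

$$
\begin{aligned}
&\tfrac12\rho\,(\pi_{01}+\pi_{10})&&\text{with all planes populated},\\
&\tfrac38-\tfrac12\rho\,(\pi_{00}+\pi_{01})&&\text{with plane 2 empty},\\
&\rho\,(c-\tfrac12\pi_{00})&&\text{with plane 3 empty}.
\end{aligned}
$$

In types G and B$_4$ these three events have $k_L=k_R=1,0,0$ respectively. In type B$_8$ the values are $2,0,1$.

| type, $s$ | $M$ | $\pi_{00},\pi_{01},\pi_{10},\pi_{11}$ | $4MP$ for $(0,0)$ | $(1,1)$ | $(2,2)$ |
|---|---|---|---|---|---|
| G, 1 | 960 | $\frac12,\frac14,0,\frac14$ | 720 | 240 | 0 |
| G, 0 | 896 | $\frac14,\frac12,\frac14,0$ | 896 | 672 | 0 |
| B$_4$, 1 | 432 | $\frac12,\frac12,0,0$ | 216 | 216 | 0 |
| B$_4$, 0 | 336 | $\frac14,\frac14,\frac14,\frac14$ | 420 | 168 | 0 |
| B$_8$, 1 | 144 | $1,0,0,0$ | 144 | 0 | 0 |
| B$_8$, 0 | 112 | $\frac12,0,\frac12,0$ | 140 | 28 | 28 |
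| total | | | 2536 | 1324 | 28 |

**Table 3.** Contributions of case III.

### Vacua counted twice

A second shield requires $\dim R_I=2$ and $A=W=0$ on $R_I$. This cannot happen in plane 2: in type B, $R_2$ contains a representative of $y_1$, on which $W=1$. So it requires $I=3$, $r=1$ and $s=0$.

Since $Y_1\cap Y_2=0$, the map $\nu$ is injective on $R_3$. Thus $R_3$ contains some $f\in E_3$ with $w(f)=1$, and (8) gives $f\ne\epsilon_3$ and $\Omega(f)=1$. It also contains $z_2$ or $\epsilon_3+z_2$, and (8) excludes the latter. Hence $R_3=\langle f,z_2\rangle$ and $w(\epsilon_3)=1$.

Now $w$ is determined by $f$, and only the graph is free. Each value of $(U,\mu_3)|_{R_3}$ with $\varphi\ne0$ gives exactly two shields. Its weight is

$$M=4\cdot(\text{number of graphs})\cdot(\text{number of }W)/4=8,\ 3,\ 1\quad\text{for G, B}_4\text{, B}_8 .$$

The divisor 4 accounts for fixing $U,\mu_3$ on a second vector. There are twelve such values.

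**Nine values have $\mu_3\neq0$ on $R_3$.** One shield $u$ is then closed. Fixing $\mu_3$ on a second vector only selects one of $h$ and $h+\bar u$, so the probabilities of case I apply. These vacua contribute 99 to $(0,0)$ and 9 to $(1,1)$.

**Three values have $\mu_3=0$ on $R_3$.** Plane 3 is then populated. We claim that $\delta=1+\kappa$ whenever plane 2 is populated too.

The space $h_3(R_3)$ is a hyperbolic plane. By (9), $D_{\theta_3}=1$ along all its nonzero vectors, so the component of $\theta_3$ in it has $Q=1$. If $\theta'$ is the orthogonal component, then

$$Q(\theta_1)+\delta+Q(\theta')=1 .$$

Recall that $Q$ equals 1 at only one point of a hyperbolic plane.

- If $\kappa=0$, some $p_2$ makes both $Q(\theta_1)$ and $Q(\theta')$ vanish. So $\delta=1$.
- If $\kappa=1$ in type G, then $d_2=0$. So $\delta=0$.
- If $\kappa=1$ in type B$_4$, choose $p_2$ with $Q(\theta_1)=1$. By (9), $D_{\theta'}$ vanishes along an element of $Y_2$ with $W=1$. So $Q(\theta')=0$ and $\delta=0$.

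This proves the claim. In types G and B$_4$, the spectra $(1,1)$ and $(0,0)$ then have probabilities $\rho=\frac12$ and $\frac34-\frac12\rho=\frac12$. In type B$_8$, the spectra $(2,2)$ and $(0,0)$ have probabilities $\frac14$ and $\frac34$. The contributions to $(0,0),(1,1),(2,2)$ are $75,66,3$.

Subtracting the duplicates gives

$$6960+2536-174=9322,\qquad 672+1324-75=1921,\qquad 28-3=25 .$$

Together with case II, this proves Table 1.

## 6 Gauge enhancements

Ten further sectors can contain massless states [6]. The sectors $g=z_1,z_2,\alpha,\alpha+z_1$ need one right-moving oscillator. The sectors $x$, $z_1+z_2$, $\alpha+z_2$, $\alpha+z_1+z_2$, $\alpha+x$ and $\alpha+x+z_1$ need none. The $e_i$ projections require $(g|\cdot)$ to vanish on $E$, or, for an oscillator $\bar y^j$ or $\bar\omega^j$, to equal the coordinate functional $e_j^*$.

For odd $n_g$, most of these sectors are empty.

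- The sectors $z_1+z_2$, $\alpha+z_2$ and $\alpha+z_1+z_2$ have $(g|\cdot)\ne0$ on $K_1$.
- The sectors $\alpha+x$ and $\alpha+x+z_1$ need $(g|\hat E)=0$, but $(g|u_1)=1$.
- For $\alpha$ and $\alpha+z_1$, the index $j$ would lie outside plane 1, with $(g|z_2)=0$. This again contradicts $(g|u_1)=1$.

Hence these sectors contain no massless fractional charges. Only $x$, $z_1$ and $z_2$ can enhance the gauge group. The first gives $SU(6)\times SU(2)$, and the other two affect only the hidden sector.

We now impose the cut on the minimal vacua. They comprise the 832 pairs (configuration, $W$) of case II in types G and B$_4$. Each pair represents $3\cdot2^{18}$ vacua.

**Sector $z_2$.** Its vector bosons require $w=e_j^*$ and $W(z_2)=U(z_2)=\mu_I(z_2)=0$, where plane $I$ contains $j$. Then $R_I$ has two shields, which is impossible in case II.

**Sector $z_1$.** The conditions are $W|_E=e_j^*$, $W(z_2)=0$ and $\mu_I(z_1)=0$. Since $W\ne0$ on $K_1$ and $K_3$, we must have $I=2$ and type G. The last condition holds because plane 2 is populated.

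Each configuration has one candidate $W^\flat$, equal to $\xi_2$ on $Y$. It is admissible when $\xi_2(y_1)=1$. This means $\beta_{13}=1$ for a graph, and $w_1=w_3=1$ in kind (c). There are $4\cdot24+12=108$ such pairs.

**Sector $x$.** The condition is $A=0$ on $\hat E$, which fixes $W=W^*$ through (1). Choose $g_I=\epsilon_I$ whenever $f_I\ne0,\epsilon_I$, and put $o=\Omega(g_3)$. By (8), plane 3 has two possibilities of equal weight:

- $g_3=\epsilon_3$ and $o=0$, which we label $\tau=1$;
- $f_3=\epsilon_3$ and $o$ uniform, which we label $\tau=0$.

In kinds (a)–(c),

$$
\begin{aligned}
W^*(g_1)&=w_1+\beta_{12}+\tau\beta_{13},& W^*(g_2)&=w_2+\beta_{12}+\tau\beta_{23},\\
W^*(g_3)&=o+w_3+\beta_{13}+\beta_{23},& W^*(z_2)&=1+w_1+w_2+\tau w_3 .
\end{aligned}\tag{10}
$$

In kind (b), the first three formulae hold also for the modified $g_I$ and $\beta_{IJ}$, with $w_3$ replaced by $\tau w_3$. In kind (d), the three values contain the independent bits $\Omega(g_I)$, $B(\epsilon_I,g_J)$ and $B(\epsilon_I,g_K)$.

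So $W^*|_Y$ is uniform for every graph. The graph kinds contribute $128\cdot\frac28+32\cdot\frac38=44$ pairs.

For kind (c), substitute the generators of Table 2 into (10) and average over $\tau,o$. In type G, the values $(w_I)=(1,1,1),(1,1,0),(1,0,1),(0,1,1)$ contribute $2,2,1,1$. In type B$_4$, the values $(1,0,1),(0,1,0)$ contribute $\frac32,0$. The sum is $\frac{15}2$.

**Overlap.** For a graph, $W^*=W^\flat$ exactly when $W^*$ takes the values $(0,1,0)$ on the basis of $Y$. In kinds (a) and (d), this is because both functionals equal 1 on $\epsilon+z_2$, which does not represent a class of $Y$. In kind (b), these values force $W^*(z_2)=0$. The graph kinds thus give $96/8=12$ pairs.

In kind (c), the equations $W^*(g_1,g_2,g_3)=(0,1,0)$ have two solutions of type G for $\tau=1$, and one for $\tau=0$. They give $\frac32$.

The number of unenhanced pairs is therefore

$$832-108-\left(44+\tfrac{15}2\right)+\left(12+\tfrac32\right)=686,$$

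which completes the proof of Theorem 2.
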